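\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{T-Systems and Y-Systems of Tamely Laced Type:\\
a Short Proof of Their Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The T-system and the Y-system of a tamely laced generalized Cartan matrix are linked by a monomial change of variables. Kuniba, Nakanishi and Suzuki proved that it takes solutions to solutions, and that it reaches every nondegenerate solution of the Y-system. In this note we deduce both statements from one polynomial factorization and one linear recursion. The simply laced and nonsimply laced types are treated together, over any commutative ring.
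\end{abstract}

\section{Introduction}

T-systems and Y-systems are functional relations which came from transfer matrices and from the thermodynamic Bethe ansatz, respectively \cite{Z,KP,KN,KNS1}; see \cite{KNS3} for a survey. It has been known since \cite{KP,KNS1} that the ratio of the two terms on the right of a T-system solves a Y-system. The same happens for cluster algebras \cite[Proposition~3.9]{FZ}, \cite[Proposition~5.11]{N}, where, however, not every solution of the Y-system need arise in this way~\cite{HI}.

For the unrestricted systems of finite type, every nondegenerate solution does arise \cite[Theorem~2.12]{IIKNS}. Kuniba, Nakanishi and Suzuki introduced Y-systems for all tamely laced generalized Cartan matrices, as partners of the T-systems of Hernandez \cite{Her}, and proved both directions in that generality \cite[Theorem~4.4]{KNS2}. Their proof, the only one of the full theorem that we know, has three ingredients: two product identities, a construction of $T$ by interlocking recursions with one stage for each root length, and an induction verifying the result. The identities, and the induction in the nonsimply laced case, are left to the reader there.

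Here we give a simpler, self-contained proof. The two identities become a single intertwining relation, which follows by summing two geometric progressions. The verification becomes one line. The staged construction disappears, because we first solve the recursion in the index $m$ in closed form; what remains is a single linear recursion in the spectral parameter.

Several ideas are borrowed. The choice of the relations that determine $T$, and of the initial data, is that of \cite{IIKNS,KNS2}. Writing such systems by shift operators is customary in the thermodynamic Bethe ansatz \cite{KN,KNS1}. For the restricted systems, the counterpart of our intertwining relation is the symplectic relation of Mizuno \cite{Miz}. The view of a Y-system as a homogeneous linear equation for the logarithm of a defect appears in the work of Hone and Inoue \cite{HI}.

The sections are arranged as follows. In Section~\ref{sect:TY} the two systems are recalled. In Section~\ref{sect:add} we write them additively and prove the intertwining relation (Proposition~\ref{prop:int}). In Section~\ref{sect:rel} we prove the theorem of \cite{KNS2} (Theorem~\ref{thm:main}) and restate it for rings (Corollary~\ref{cor:ring}). In Section~\ref{sect:rest} the restricted version is deduced (Theorem~\ref{thm:rest}).

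\section{T and Y-systems}
\label{sect:TY}

We keep the notation of \cite{KNS2}. In particular, $\mathbb{N}=\mathbb{Z}_{>0}$. Rings are commutative and unital.

\subsection{T-systems}

Let $C=(C_{ab})_{a,b\in I}$ be a generalized Cartan matrix with a finite index set, symmetrized by positive integers $d_a$ with greatest common divisor $1$, so that $d_aC_{ab}=d_bC_{ba}$. If $C_{ab}<0$, we write $a\sim b$ and $c_{ab}=-C_{ab}$. We assume that $C$ is \emph{tamely laced}, that is, $c_{ab}>1$ implies $d_a=c_{ba}=1$. Thus, for $a\sim b$,
\begin{equation}
\label{eq:tame}
\begin{gathered}
\text{either}\quad d_a=d_b\ \text{ and }\ c_{ab}=c_{ba}=1,\\
\text{or}\quad \min(d_a,d_b)=1\ \text{ and }\ (c_{ab},c_{ba})=(d_b,d_a).
\end{gathered}
\end{equation}

Let $t$ be the least common multiple of the $d_a$. The spectral parameter ranges over $U$, which is $\frac1t\mathbb{Z}$, $\mathbb{C}$, or $\mathbb{C}/(2\pi\sqrt{-1}/\xi)\mathbb{Z}$ with $\xi\in\mathbb{C}\setminus 2\pi\sqrt{-1}\,\mathbb{Q}$. In each case $1/t$ has infinite order in $U$. Hence we can fix $U_0\subset U$ such that every element of $U$ is uniquely of the form $u_0+n/t$ with $u_0\in U_0$ and $n\in\mathbb{Z}$.

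\begin{Definition}[\cite{Her,KNS2}]
The \emph{T-system} $\mathbb{T}(C)$, in the variables $T^{(a)}_m(u)$ ($a\in I$, $m\in\mathbb{N}$, $u\in U$), consists of the relations
\begin{equation}
\label{eq:T}
T^{(a)}_m\bigl(u-\tfrac{d_a}{t}\bigr)\,T^{(a)}_m\bigl(u+\tfrac{d_a}{t}\bigr)
=T^{(a)}_{m-1}(u)\,T^{(a)}_{m+1}(u)+M^{(a)}_m(u).
\end{equation}
Here $T^{(a)}_0(u)=1$,
\[
M^{(a)}_m(u)=
\begin{cases}
\prod_{b\sim a}T^{(b)}_{d_am/d_b}(u), & d_a>1,\\[1mm]
\prod_{b\sim a}S^{(b)}_{m}(u), & d_a=1,
\end{cases}
\]
and, for $m=d_bn+j$ with $0\le j<d_b$,
\[
S^{(b)}_{m}(u)=\prod_{k=1}^{j}T^{(b)}_{n+1}\bigl(u+\tfrac{j+1-2k}{t}\bigr)
\prod_{k=1}^{d_b-j}T^{(b)}_{n}\bigl(u+\tfrac{d_b-j+1-2k}{t}\bigr).
\]
\end{Definition}

\subsection{Y-systems}

\begin{Definition}[\cite{KNS2}]
The \emph{Y-system} $\mathbb{Y}(C)$, in the variables $Y^{(a)}_m(u)$ ($a\in I$, $m\in\mathbb{N}$, $u\in U$), consists of the relations
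\begin{equation}
\label{eq:Y}
Y^{(a)}_m\bigl(u-\tfrac{d_a}{t}\bigr)\,Y^{(a)}_m\bigl(u+\tfrac{d_a}{t}\bigr)
=\frac{Z^{(a)}_m(u)}{\bigl(1+Y^{(a)}_{m-1}(u)^{-1}\bigr)\bigl(1+Y^{(a)}_{m+1}(u)^{-1}\bigr)}.
\end{equation}
Here $Y^{(a)}_0(u)^{-1}=0$,
\[
Z^{(a)}_m(u)=
\begin{cases}
\prod_{b\sim a}Z^{(b)}_{d_a/d_b,\,m}(u), & d_a>1,\\[1mm]
\prod_{b\sim a,\ d_b\mid m}\bigl(1+Y^{(b)}_{m/d_b}(u)\bigr), & d_a=1,
\end{cases}
\]
and
\[
Z^{(b)}_{p,m}(u)=\prod_{|j|<p}\ \prod_{k=1}^{p-|j|}
\Bigl(1+Y^{(b)}_{pm+j}\bigl(u+\tfrac{p-|j|+1-2k}{t}\bigr)\Bigr).
\]
\end{Definition}

\section{T and Y-systems in additive form}
\label{sect:add}

\subsection{Shift operators}

Fix a ring $R$, with group of units $R^\times$. Let $\mathcal{F}$ be the abelian group of all maps $U\to R^\times$, written additively. We write $\log F$ for a map $F$ regarded as an element of $\mathcal{F}$; this is only a change of notation. Then $\mathcal{F}$ is a $\mathbb{Z}[z^{\pm1}]$-module by $(zf)(u)=f(u+1/t)$. For $n\ge0$ put
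\[
[n]_d=\sum_{k=1}^{n}z^{d(n+1-2k)},\qquad [n]=[n]_1.
\]

Let $V$ be the group of all families $x=(x^{(a)}_m)_{a\in I,\,m\in\mathbb{N}}$ in $\mathcal{F}$, with the convention $x^{(a)}_0=0$. We define four endomorphisms $N$, $\Delta$, $M$, $Z$ of $V$. The first two are
\[
(Nx)^{(a)}_m=x^{(a)}_{m-1}+x^{(a)}_{m+1},\qquad
(\Delta x)^{(a)}_m=(z^{d_a}+z^{-d_a})\,x^{(a)}_m-(Nx)^{(a)}_m .
\]
Each of $(Mx)^{(a)}_m$ and $(Zx)^{(a)}_m$ is a sum over $b\sim a$, with the following terms. In the last row, $m=pn+j$ with $0\le j<p$.
\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
 & \text{term of }(Mx)^{(a)}_m & \text{term of }(Zx)^{(a)}_m\\ \hline
d_a=d_b & x^{(b)}_m & x^{(b)}_m\\
d_a=p>1=d_b & x^{(b)}_{pm} & \sum_{|j|<p}\,[p-|j|]\,x^{(b)}_{pm+j}\\
d_a=1<p=d_b & [p-j]\,x^{(b)}_{n}+[j]\,x^{(b)}_{n+1} & \delta_{j0}\,x^{(b)}_n
\end{array}
\end{equation}
This table transcribes the definitions in Section~\ref{sect:TY}. Namely, if
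\begin{equation}
\label{eq:logs}
x=\log T,\qquad y=\log Y,\qquad \eta=\log(1+Y),
\end{equation}
then $(Mx)^{(a)}_m=\log M^{(a)}_m$ and $(Z\eta)^{(a)}_m=\log Z^{(a)}_m$. Since $\log(1+Y^{-1})=\eta-y$, the relation \eqref{eq:Y} reads
\begin{equation}
\label{eq:Yadd0}
(z^{d_a}+z^{-d_a})\,y^{(a)}_m=\bigl(Z\eta-N(\eta-y)\bigr)^{(a)}_m .
\end{equation}
In other words, $\mathbb{Y}(C)$ is the equation
\begin{equation}
\label{eq:Yadd}
\Delta y=(Z-N)\eta .
\end{equation}

\subsection{Intertwining relation}

\begin{Proposition}
\label{prop:int}
$\Delta(M-N)=(Z-N)\Delta$ on $V$.
\end{Proposition}

\begin{proof}
As $N$ commutes with $\Delta$, we have to show $\Delta M=Z\Delta$. Take a second variable $w$, and for $p\in\mathbb{N}$ put
\begin{align*}
\Delta_p&=z^p+z^{-p}-w^p-w^{-p}=z^{-p}\bigl(1-(zw)^p\bigr)\bigl(1-(z/w)^p\bigr),\\
K_p&=\sum_{|j|<p}[p-|j|]\,w^j=z^{1-p}\sum_{r=0}^{p-1}(zw)^r\sum_{s=0}^{p-1}(z/w)^s .
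\end{align*}
(For the last equality, collect the terms with $r-s=j$.) The product forms give $\Delta_1K_p=\Delta_p$. Together with $K_1=1$ and \eqref{eq:tame}, this yields an analogue of $d_ac_{ab}=c_{ba}d_b$:
\begin{equation}
\label{eq:sym}
\Delta_{d_a}K_{c_{ab}}=K_{c_{ba}}\Delta_{d_b}\qquad(a\sim b).
\end{equation}

Encode $x\in V$ by the formal series
\[
x^{(a)}(w)=\sum_{m\ge1}x^{(a)}_m\bigl(w^{d_am}-w^{-d_am}\bigr)\qquad(a\in I),
\]
and let $\pi_a$ delete from a series all powers $w^n$ with $d_a\nmid n$. Then
\begin{gather*}
(\Delta x)^{(a)}(w)=\Delta_{d_a}x^{(a)}(w),\\
(Mx)^{(a)}(w)=\pi_a\sum_{b\sim a}K_{c_{ab}}x^{(b)}(w),\qquad
(Zx)^{(a)}(w)=\pi_a\sum_{b\sim a}K_{c_{ba}}x^{(b)}(w).
\end{gather*}
Indeed, $\Delta_p$ and $K_p$ are invariant under $w\mapsto w^{-1}$, so each right hand side has the form $\sum_{m\ge1}h_m(w^{d_am}-w^{-d_am})$. Reading off the coefficient of $w^{d_am}$ gives the definition of $\Delta$ in the first formula, and the two columns of \eqref{eq:table} in the other two. Since $\pi_a$ commutes with $\Delta_{d_a}$, we obtain from \eqref{eq:sym}
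\[
(\Delta Mx)^{(a)}(w)
=\pi_a\sum_{b\sim a}\Delta_{d_a}K_{c_{ab}}x^{(b)}(w)
=\pi_a\sum_{b\sim a}K_{c_{ba}}\Delta_{d_b}x^{(b)}(w)
=(Z\Delta x)^{(a)}(w).\qedhere
\]
\end{proof}

\section{Relation between T and Y-systems}
\label{sect:rel}

Put
\[
J=\{(a,u_0+n/t)\mid a\in I,\ u_0\in U_0,\ n\in\mathbb{Z},\ -d_a\le n<d_a\}.
\]
We call the elements $T^{(a)}_1(u)$ with $(a,u)\in J$ the \emph{initial values} of a family $T$. The following is \cite[Theorem~4.4]{KNS2}, with the nonuniqueness in (2) made precise.

\begin{Theorem}
\label{thm:main}
Let $C$ be tamely laced and let $R$ be a ring.

$(1)$ Suppose that a family $T$ in $R^\times$ solves $\mathbb{T}(C)$, and put
\begin{equation}
\label{eq:TtoY}
Y^{(a)}_m(u)=\frac{M^{(a)}_m(u)}{T^{(a)}_{m-1}(u)\,T^{(a)}_{m+1}(u)} .
\end{equation}
Then
\begin{align}
\label{eq:TtoY2}
1+Y^{(a)}_m(u)&=\frac{T^{(a)}_m(u-\frac{d_a}{t})\,T^{(a)}_m(u+\frac{d_a}{t})}{T^{(a)}_{m-1}(u)\,T^{(a)}_{m+1}(u)},\\
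\label{eq:TtoY3}
1+Y^{(a)}_m(u)^{-1}&=\frac{T^{(a)}_m(u-\frac{d_a}{t})\,T^{(a)}_m(u+\frac{d_a}{t})}{M^{(a)}_m(u)},
\end{align}
and $Y$ solves $\mathbb{Y}(C)$.

$(2)$ Suppose that a family $Y$ in $R^\times$, with all $1+Y^{(a)}_m(u)^{\pm1}\in R^\times$, solves $\mathbb{Y}(C)$. Then, for every choice of initial values in $R^\times$, exactly one family $T$ in $R^\times$ with these initial values satisfies $\mathbb{T}(C)$ and \eqref{eq:TtoY}.
\end{Theorem}

\begin{proof}
When \eqref{eq:TtoY} holds, \eqref{eq:TtoY2} is just \eqref{eq:T} divided by the unit $T^{(a)}_{m-1}(u)T^{(a)}_{m+1}(u)$. Therefore $\mathbb{T}(C)$ and \eqref{eq:TtoY} together are equivalent to \eqref{eq:TtoY2} and \eqref{eq:TtoY}. In the notation \eqref{eq:logs}, these are
\begin{equation}
\label{eq:lin}
\Delta x=\eta,\qquad (M-N)x=y .
\end{equation}

(1) We have \eqref{eq:TtoY2}, so $1+Y$ is a family of units, and division by \eqref{eq:TtoY} gives \eqref{eq:TtoY3}. By \eqref{eq:lin} and Proposition~\ref{prop:int}, $\Delta y=(Z-N)\Delta x=(Z-N)\eta$. This is \eqref{eq:Yadd}.

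(2) Given $y$ and $\eta$ satisfying \eqref{eq:Yadd}, we solve \eqref{eq:lin} for $x$.

\emph{Step 1.} The equation $\Delta x=\eta$ expresses $x^{(a)}_{m+1}$ by $x^{(a)}_m$ and $x^{(a)}_{m-1}$. So it has exactly one solution for each choice of the elements $f^{(a)}=x^{(a)}_1\in\mathcal{F}$. Since $[n+1]_d+[n-1]_d=(z^d+z^{-d})[n]_d$ for $n\geq 1$, this solution is
\begin{equation}
\label{eq:closed}
x^{(a)}_m=[m]_{d_a}f^{(a)}-\sum_{k=1}^{m-1}[m-k]_{d_a}\,\eta^{(a)}_k .
\end{equation}

\emph{Step 2.} For such an $x$, consider the defect $e=(M-N)x-y$. By Proposition~\ref{prop:int} and \eqref{eq:Yadd},
\[
\Delta e=(Z-N)\eta-\Delta y=0 .
\]
Hence $e^{(a)}_m=[m]_{d_a}e^{(a)}_1$, as in Step~1. So \eqref{eq:lin} holds if and only if $e^{(a)}_1=0$ for all $a\in I$.

\emph{Step 3.} By \eqref{eq:table}, $e^{(a)}_1=\sum_{b\sim a}x^{(b)}_{c_{ba}}-x^{(a)}_2-y^{(a)}_1$. Substitute \eqref{eq:closed}, noting that $d_b=1$ whenever $c_{ba}>1$. The condition $e^{(a)}_1=0$ becomes
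\begin{equation}
\label{eq:rec}
(z^{d_a}+z^{-d_a})f^{(a)}=g^{(a)}+\sum_{b\sim a}[c_{ba}]\,f^{(b)},
\end{equation}
where $g^{(a)}=\eta^{(a)}_1-y^{(a)}_1-\sum_{b\sim a}\sum_{k=1}^{c_{ba}-1}[c_{ba}-k]\,\eta^{(b)}_k$ depends only on $Y$.

Fix $u_0\in U_0$ and abbreviate the point $u_0+n/t$ to $n$. At this point, the left hand side of \eqref{eq:rec} is $f^{(a)}(n+d_a)+f^{(a)}(n-d_a)$. Since $c_{ba}\le d_a$ by \eqref{eq:tame}, the right hand side involves $f$ only at integers strictly between $n-d_a$ and $n+d_a$. Solve the equation for $f^{(a)}(n+d_a)$ if $n\ge0$, and for $f^{(a)}(n-d_a)$ if $n<0$. This matches the equations bijectively with the values $f^{(a)}(k)$ that are not initial, and it expresses each such value by values at integers strictly closer to $-\frac12$. By induction on $|k+\frac12|$, the system \eqref{eq:rec} has exactly one solution with the given initial values.
\end{proof}

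If $R\ne0$, then $Y^{(a)}_m(u)$ and $1+Y^{(a)}_m(u)$ in (2) are distinct units. So there is more than one choice of initial values, and $Y$ does not determine $T$.

\begin{Example}
For type $B_2$ with $(d_1,d_2)=(2,1)$, the recursion \eqref{eq:rec} in multiplicative notation is
\begin{align*}
T^{(1)}_1(u-1)\,T^{(1)}_1(u+1)&=\frac{1+Y^{(1)}_1(u)^{-1}}{1+Y^{(2)}_1(u)}\;
T^{(2)}_1(u-\tfrac12)\,T^{(2)}_1(u+\tfrac12),\\
T^{(2)}_1(u-\tfrac12)\,T^{(2)}_1(u+\tfrac12)&=\bigl(1+Y^{(2)}_1(u)^{-1}\bigr)\,T^{(1)}_1(u).
\end{align*}
The variable $T^{(2)}_2(u)$, which couples the two recursions in \cite{KNS2}, does not occur.
\end{Example}

Let $\mathcal{T}(C)$ be the ring presented by the generators $T^{(a)}_m(u)^{\pm1}$ and the relations $\mathbb{T}(C)$. Let $\mathcal{Y}(C)$ be the one presented by $Y^{(a)}_m(u)^{\pm1}$, $(1+Y^{(a)}_m(u))^{-1}$ and $\mathbb{Y}(C)$.

\begin{Corollary}
\label{cor:ring}
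The substitution \eqref{eq:TtoY}, together with $X_{a,u}\mapsto T^{(a)}_1(u)$, defines a ring isomorphism
\[
\mathcal{Y}(C)\bigl[X_{a,u}^{\pm1}\bigm|(a,u)\in J\bigr]\longrightarrow\mathcal{T}(C).
\]
\end{Corollary}

\begin{proof}
The homomorphism exists by Theorem~\ref{thm:main}\,(1) for $R=\mathcal{T}(C)$. By Theorem~\ref{thm:main}\,(2), it induces a bijection on $\mathrm{Hom}(-,R)$ for every ring $R$. Hence it is an isomorphism.
\end{proof}

Setting all $X_{a,u}=1$ gives a left inverse of $\mathcal{Y}(C)\to\mathcal{T}(C)$, which recovers \cite[Theorem~4.6]{KNS2}.

\section{Restricted T and Y-systems}
\label{sect:rest}

Let $\ell\ge2$ be an integer and put $t_a=t/d_a$. The \emph{restricted systems} $\mathbb{T}_\ell(C)$ and $\mathbb{Y}_\ell(C)$ consist of the relations \eqref{eq:T} and \eqref{eq:Y} for $1\le m<t_a\ell$, with the boundary conditions $T^{(a)}_{t_a\ell}(u)=1$ and $Y^{(a)}_{t_a\ell}(u)^{-1}=0$, respectively. Proposition~\ref{prop:int} applies to them as well, after the same check at the boundary as in \cite{KNS2}.

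\begin{Theorem}[{\cite[Theorem~5.3]{KNS2}}]
\label{thm:rest}
If a family $T$ in $R^\times$ solves $\mathbb{T}_\ell(C)$, then the family $Y$ given by \eqref{eq:TtoY} for $1\le m<t_a\ell$ solves $\mathbb{Y}_\ell(C)$.
\end{Theorem}

\begin{proof}
Extend $x=\log T$ by $x^{(a)}_m=0$ for $m\ge t_a\ell$, and define $y,\eta\in V$ by \eqref{eq:lin}. In the range $m<t_a\ell$ they are $\log Y$ and $\log(1+Y)$. They satisfy \eqref{eq:Yadd0} by Proposition~\ref{prop:int}. For $m<t_a\ell$, the table \eqref{eq:table} shows that the only term of \eqref{eq:Yadd0} beyond this range is
\[
(\eta-y)^{(a)}_{t_a\ell}=(z^{d_a}+z^{-d_a})\,x^{(a)}_{t_a\ell}-\sum_{b\sim a}[c_{ab}]\,x^{(b)}_{t_b\ell}=0 .
\]
This is the value prescribed by $Y^{(a)}_{t_a\ell}(u)^{-1}=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FZ}
Fomin S., Zelevinsky A., Cluster algebras. IV. Coefficients, \emph{Compos. Math.} \textbf{143} (2007), 112--164, math/0602259.

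\bibitem{Her}
Hernandez D., Drinfeld coproduct, quantum fusion tensor category and applications, \emph{Proc. Lond. Math. Soc.} \textbf{95} (2007), 567--608.

\bibitem{HI}
Hone A.N.W., Inoue R., Discrete Painlev\'e equations from Y-systems, \emph{J. Phys. A} \textbf{47} (2014), 474007, arXiv:1405.5379.

\bibitem{IIKNS}
Inoue R., Iyama O., Kuniba A., Nakanishi T., Suzuki J., Periodicities of T-systems and Y-systems, \emph{Nagoya Math. J.} \textbf{197} (2010), 59--174, arXiv:0812.0667.

\bibitem{KP}
Kl\"umper A., Pearce P.A., Conformal weights of RSOS lattice models and their fusion hierarchies, \emph{Phys. A} \textbf{183} (1992), 304--350.

\bibitem{KN}
Kuniba A., Nakanishi T., Spectra in conformal field theories from the Rogers dilogarithm, \emph{Modern Phys. Lett. A} \textbf{7} (1992), 3487--3494.

\bibitem{KNS1}
Kuniba A., Nakanishi T., Suzuki J., Functional relations in solvable lattice models. I. Functional relations and representation theory, \emph{Internat. J. Modern Phys. A} \textbf{9} (1994), 5215--5266, hep-th/9309137.

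\bibitem{KNS2}
Kuniba A., Nakanishi T., Suzuki J., T-systems and Y-systems for quantum affinizations of quantum Kac--Moody algebras, \emph{SIGMA} \textbf{5} (2009), 108, 23~pages, arXiv:0909.4618.

\bibitem{KNS3}
Kuniba A., Nakanishi T., Suzuki J., T-systems and Y-systems in integrable systems, \emph{J. Phys. A} \textbf{44} (2011), 103001, arXiv:1010.1344.

\bibitem{Miz}
Mizuno Y., Difference equations arising from cluster algebras, arXiv:1912.05710.

\bibitem{N}
Nakanishi T., Periodicities in cluster algebras and dilogarithm identities, arXiv:1006.0632.

\bibitem{Z}
Zamolodchikov Al.B., On the thermodynamic Bethe ansatz equations for reflectionless ADE scattering theories, \emph{Phys. Lett. B} \textbf{253} (1991), 391--394.

\end{thebibliography}

\end{document}
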